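\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{prop*}{Proposition}

\begin{document}
\title{Dynamical Localization Caused by Spin Disorder---at Every Concentration, Temperature and Field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the model of Egli, Fr\"ohlich and Ott for the alloy $\mathrm{Eu}_x\mathrm{Ca}_{1-x}\mathrm{B}_6$. An electron on $\ZZ^d$ is coupled to classical Heisenberg spins, which occupy a random fraction $x$ of the sites and are distributed according to a Gibbs state. Pure point spectrum at the band edges has been obtained in two limits: for independent spins, and for rigid clusters below the percolation threshold. We prove exponential dynamical localization in expectation at every band edge, for every $x>0$, every spin temperature and every finite magnetic field, in any dimension. The only exception is the undiluted magnet at zero temperature, which has no disorder. No mixing of the Gibbs state is assumed, so ferromagnetically ordered phases are included.

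At positive spin temperature we also show that the density of states measure is absolutely continuous, and that its distribution function is H\"older continuous at all energies. For $x=1$ this holds with every exponent less than one.
\end{abstract}

\section{Introduction}
Anderson \cite{And} discovered that disorder can stop the motion of an electron in a crystal. For independent scalar potentials with a bounded density, localization at the band edges can be proven by multiscale analysis \cite{FS,FMSS} or by fractional moments \cite{AM}. The second method also gives exponential bounds on averaged transition amplitudes, uniformly in time \cite{Aiz}. Both use the fact that raising the potential at a site raises the eigenvalues.

Magnetic disorder does not have this property. A classical spin $\vec m$ acts on an electron through the matrix $-J\vec m\cdot\vec\sigma$, whose eigenvalues $\mp J$ are not random at all. Egli, Fr\"ohlich and Ott \cite{EFO} proposed a model with this interaction to explain the colossal magnetoresistance of $\mathrm{Eu}_x\mathrm{Ca}_{1-x}\mathrm{B}_6$ \cite{Wig}. It has two further difficulties. The spins are diluted, so there are arbitrarily large regions without any continuous random variable. They also interact, and may have long-range order.

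In this paper we prove band-edge localization for the model of \cite{EFO} at all concentrations, temperatures and finite fields, in the strong form known for the scalar Anderson model. In particular, the localized band tails survive percolation of the Eu atoms and magnetic ordering. We do not prove the existence of extended states, or of the Mott transition conjectured in \cite{EFO}.

Section 2 reviews earlier work and explains the mechanism of the proof. The model is defined in Section 3 and the theorems are stated in Section 4. Section 5 contains the proofs, apart from a lemma on polynomial maps, which is proven in the appendix.

\section{Summary of earlier results, and the mechanism}
For independent, uniformly distributed spins on all sites, Bourgain \cite{Bou} proved a volume-dependent Wegner estimate and spectral localization at the edges, using Cartan's lemma. Building on this, Theorems 1 and 2 of \cite{EFO} state spectral localization in a weak field, in the limit of independent spins, and in the limit of rigid clusters when $x$ is below the percolation threshold $x_{\rm c}$.

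Elgart, Shamis and Sodin \cite{ESS} proved exponential dynamical localization for a class of non-monotone matrix potentials at strong disorder, and noted that their theorem does not directly apply to the model of \cite{Bou}. They also report a private communication of Bourgain on H\"older regularity of the density of states of that model; we have not seen a written account of it. The multiscale results of \cite{vDK,Kru} for correlated potentials assume decay of correlations. In an infinite field the model of \cite{EFO} reduces to the scalar Bernoulli model. There, localization at the bottom of the spectrum is now known in $d=2$ \cite{DS}, in $d=3$ \cite{LZ} and in all higher dimensions \cite{LLZ}. Those results concern independent scalar potentials, and we add nothing to that limit.

Our argument rests on the following observation. An eigenvalue is insensitive to rotations of $\vec m_j$, to first order, only if the electron exerts no \textbf{torque} on $\vec m_j$, that is, only if $\psi_j$ lies in an eigenspace of $\vec m_j\cdot\vec\sigma$. If this happens at all sites, then $\psi$ solves one of finitely many equations in which the spins no longer appear. These equations have too few solutions to follow the directions of many random spins. So every wave function exerts a torque somewhere nearby, and this replaces monotonicity.

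Several ideas are borrowed. Erd\H os and Hasler \cite{EH} replaced monotonicity by a lower bound on eigenvalue gradients for random magnetic fields. The cone property and the equations on tilted simplices are familiar from discrete unique continuation \cite{LZ,LLZ}. The choice of a surface on which a solution has few large values occurs in \cite{LLZ}. To handle dilution we use the growing-droplet argument of bootstrap percolation \cite{vE,Sch}. Resampling of the disorder was used for fractional moments in \cite{AENSS}, and our passage to second moments adapts an argument of Graf \cite{Graf}. The new ingredients are the torque inequality of Section 5.3, the one-spin average of Section 5.1, and a resampling scheme that needs no mixing.

\section{The model and two regimes}
Let $d\ge1$, $0<x\le1$, $J>0$ and $u\in\RR$. Let $\eta_j\in\{0,1\}$, $j\in\ZZ^d$, be independent, with $\PP(\eta_j=1)=x$. An occupied (Eu) site has $\eta_j=1$ and carries a unit vector $\vec m_j\in S^2$. At a vacant (Ca) site, $\vec m_j=0$. On $\ell^2(\ZZ^d)\otimes\CC^2$ we consider
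\begin{equation}\label{ham}
h=-A+V,\qquad V_j=u\eta_j-J\vec m_j\cdot\vec\sigma,
\end{equation}
where $(A\psi)_j$ is the sum of $\psi$ over the $2d$ neighbours of $j$. Up to an additive constant, this is the Hamiltonian of \cite{EFO} with hopping $-\Delta$ and $u=2w$.

Given $\eta$, the spins are distributed according to any Gibbs state, chosen measurably in $\eta$, for the weight
\[
\exp\Big\{\kappa\sum_{\langle i,j\rangle}\vec m_i\cdot\vec m_j+\beta H\sum_jm_j^{(3)}\Big\},\qquad 0\le\kappa<\infty,\quad \beta H\in\RR .
\]
We also allow $\kappa=\infty$. Then the spins in each occupied cluster coincide. The direction of a finite cluster $\mathcal C$ has weight $\exp\{\beta H|\mathcal C|m^{(3)}\}$, independently of all other clusters. The direction of an infinite cluster may have any law.

We distinguish two overlapping regimes, which together exclude only the case $x=1$, $\kappa=\infty$. In each we specify a set $F=F(\eta)$ of \textbf{free sites} and a number $K\ge1$. A site is even or odd according to the sum of its coordinates.

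\medskip
(I) $\kappa<\infty$. Here $F$ is the set of occupied sites, and $K=\e^{4d\kappa+2|\beta H|}$.

\medskip
(II) $x<1$ and $0\le\kappa\le\infty$. Here $F$ is the set of even occupied sites all of whose neighbours are vacant, and $K=\e^{2|\beta H|}$.

\medskip\noindent
\textbf{Definition.} A law of $(\eta,\vec m)$ is \emph{admissible} if $\eta$ is distributed as above and, for $j\in F$, the conditional law of $\vec m_j$, given $\eta$ and all other spins, has density at most $K$ with respect to the uniform probability measure $\dd\vec m$ on $S^2$.

\medskip
Our Gibbs states are admissible, since the conditional density of a free spin is proportional to $\e^{\vec m\cdot\vec f}$ with $\e^{2|\vec f|}\le K$. All the estimates below hold uniformly over admissible laws.

\section{Main mathematical results}
We write $G(z)=(h-z)^{-1}$ and denote its $2\times2$ blocks by $G(z;i,j)$. The norm $|j|$ on $\ZZ^d$ is the maximum norm. Let $\mathcal V=\{0,u-J,u+J\}$ if $x<1$ and $\mathcal V=\{u-J,u+J\}$ if $x=1$, and put
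\[
\Sigma=\mathcal V+[-2d,2d].
\]
A \emph{band edge} is a boundary point of $\Sigma$; there can be up to six. For an open interval $I$, let
\[
Q_I(i,j)=\sup\{\norm{f(h)(i,j)}:\ f\text{ Borel},\ |f|\le\one_I\}.
\]
This quantity dominates $\sup_t\norm{(\e^{-\ii th}\one_I(h))(i,j)}$.

\begin{thm}\label{T1}
In regimes {\rm(I)} and {\rm(II)}, the spectrum of $h$ is almost surely $\Sigma$. Every band edge lies in an open interval $I$ for which there are $s\in(0,1)$ and $C,\mu>0$ such that, for all $i,j\in\ZZ^d$,
\begin{align}
\EE\,\norm{G(E+\ii\eps;i,j)}^s&\le C\e^{-\mu|i-j|}\qquad(E\in I,\ 0<\eps\le1),\label{FM}\\
\EE\,Q_I(i,j)&\le C\e^{-\mu|i-j|}.\label{DL}
\end{align}
Almost surely, the range of $\one_I(h)$ has an orthonormal basis of exponentially decaying eigenfunctions. The Kubo expression for the diffusion constant vanishes at every $E\in I$:
\begin{equation}\label{kubo}
\lim_{\eps\downarrow0}\eps^2\sum_j|j|^2\,\EE\,\norm{G(E+\ii\eps;0,j)}^2=0.
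\end{equation}
For $x<1$, the interval and the constants can be chosen independently of $\kappa\in[0,\infty]$.
\end{thm}

For a Borel set $W\subset\RR$, of Lebesgue measure $|W|$, let $N_i(W)=\frac12\EE\tr\one_W(h)(i,i)$. For a translation-invariant law this is the density of states measure.

\begin{thm}\label{T2}
In regime {\rm(I)} there are $\alpha\in(0,1)$ and $C$ such that
\begin{equation}\label{DOS}
N_i(W)\le C|W|^\alpha
\end{equation}
for all $i$ and all Borel sets $W$. If $x=1$, every $\alpha<1$ is allowed. In regime {\rm(II)}, for each $\zeta>0$, the bound \eqref{DOS} holds for Borel sets $W\subset\RR\setminus[-\zeta,\zeta]$, with $\alpha$ and $C$ independent of $\kappa\in[0,\infty]$.
\end{thm}

Applying \eqref{DOS} to level sets shows that, in regime (I), $N_i$ has a density in $L^p$ for $1\le p<1/(1-\alpha)$. For $x=1$ the density thus lies in every $L^p$ with $1\le p<\infty$. Our constants, including the length of $I$, are not explicit.

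\section{Proofs}
Let $\La_R(i)=\{j:|j-i|\le R\}$. At occupied sites let $P_j^\pm=\frac12(1\pm\vec m_j\cdot\vec\sigma)$. Put
\[
M=2d+|u|+J+2,\qquad a=\log(2M+1).
\]
Let $Z=\{z\in\CC:|z|\le M\}$ in regime (I), and $Z=\{z:\zeta\le|z|\le M\}$ in regime (II), with $\zeta\in(0,1]$ fixed. Constants $C,c>0$ may change from line to line. They may depend on $d,x,u,J,K,\zeta$ and the regime, but not on the admissible law, on $z$, or on lattice positions.

By successive conditioning, the joint density of $n$ free spins, given $\eta$ and any collection of the remaining spins, is at most $K^n$. We need to keep track of which random variables are used in an estimate.

\medskip\noindent
\textbf{Definition.} For a finite set $\La$ and an event $\mathcal E$, we write $\PP_\La(\mathcal E)\le q$ if there is a function $f$ of $\eta|_\La$ such that
\[
\PP\big(\mathcal E\,\big|\,\eta,\ \vec m|_{\La^c}\big)\le f\quad\text{a.s.},\qquad\EE f\le q .
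\]

Such bounds persist when $\La$ is enlarged, and they add under unions of events. They also multiply. If the sets $\La^k$ are disjoint, $\mathcal E_k$ depends only on the configuration in $\La^k$, and $\PP_{\La^k}(\mathcal E_k)\le q_k$, then
\begin{equation}\label{prod}
\PP_{\bigcup\La^k}\Big(\bigcap\mathcal E_k\Big)\le\prod q_k .
\end{equation}
Indeed, successive conditioning gives the bound $\prod f_k$, and the $f_k$ are independent.

\subsection{Averaging over one spin}
The usual spectral averaging bound on $\im G(j,j)$ is not available. It does hold for the smaller of the two diagonal entries in the frame of the spin.

\begin{lem}\label{one}
Let $\im z>0$, $t\ge0$, $Y\subset\ZZ^d$ and $G_t=(h-z-\ii t\one_Y)^{-1}$. Put
\[
X_j=\one_F(j)\min_\pm\tr\big(P_j^\pm\im G_t(j,j)\big).
\]
Then $\EE\big[X_j\,\big|\,\eta,(\vec m_l)_{l\ne j}\big]\le2K/J$.
\end{lem}

\begin{proof}
Let $j\in F$ and $\vec m=\vec m_j$. By the Schur complement formula,
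\[
g:=G_t(j,j)=-(J\vec m\cdot\vec\sigma+S)^{-1},
\]
where $S$ does not depend on $\vec m$ and $\im S>0$. Write $\im g=b_0+\vec b\cdot\vec\sigma\ge0$, and let $\vec b_\perp$ be the part of $\vec b$ orthogonal to $\vec m$. Then
\[
X_j=b_0-|\vec b\cdot\vec m|\le(b_0-|\vec b|)+|\vec b_\perp| .
\]
The first term is the least eigenvalue of $\im g$. It is at most the least singular value of $g$, which is $\norm{g^{-1}}^{-1}$. If the Hermitian part of $S$ is $s_0+\vec s\cdot\vec\sigma$, then $\norm{g^{-1}}\ge|J\vec m+\vec s|$. By Newton's theorem, $\int|J\vec m+\vec s|^{-1}\dd\vec m\le1/J$.

For the second term, consider $\Phi(\vec m)=\det(J\vec m\cdot\vec\sigma+S)$. On $S^2$ this is an affine function without zeros. Its logarithmic derivative along a tangent vector $\vec v$ is $-J\tr(g\,\vec v\cdot\vec\sigma)$. Taking imaginary parts gives $|\nabla\arg\Phi|=2J|\vec b_\perp|$.

On a great circle, $\im(\e^{-\ii\phi}\Phi)$ is a trigonometric polynomial of degree at most one. For almost every $\phi\in[0,\pi)$ it has at most two zeros. Hence the total variation of $\arg\Phi$ on the circle is at most $2\pi$. Averaging over great circles gives $\frac2\pi\int|\nabla\arg\Phi|\,\dd\vec m\le1$. Thus $\int X_j\,\dd\vec m\le(1+\pi/4)/J$, and the lemma follows from admissibility.
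\end{proof}

\subsection{The free sites determine the wave function}
Call a site \emph{pinned} if it is free or, in regime (II), if all its neighbours are free. In the latter case the site is odd and vacant. Starting with pinned sites as marked sites, we apply the following rule.
\begin{quote}
\emph{If $j$ and all but one of its neighbours are marked, mark the remaining neighbour.}
\end{quote}
Say that $i$ is \emph{$\nu$-determined} if it can be marked using only pinned sites in $\La_{\nu-1}(i)$ and centres $j\in\La_{\nu-1}(i)$. This event depends only on $\eta$ in $\La_{\nu+1}(i)$.

Let $h_U=-A+U$, where $U$ is any matrix potential that vanishes on vacant sites and satisfies $\norm{U_j}\le|u|+J$. If $i$ is $\nu$-determined, then for all $z\in Z$ and all $\varphi:\ZZ^d\to\CC^2$,
\begin{equation}\label{lin}
\varphi_i=\sum_{j\in\La_\nu(i)}\mathsf a_{ij}(z)\big((h_U-z)\varphi\big)_j+\sum_{j\in F\cap\La_\nu(i)}\mathsf b_{ij}(z)\varphi_j .
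\end{equation}
Here $\mathsf a_{ij},\mathsf b_{ij}$ are matrix polynomials in $z$ (in regime (II), in $z$ and $z^{-1}$). They depend only on $\eta$ and $U|_{\La_\nu(i)}$, and their degrees and coefficients are bounded by a constant $C_\nu$. Indeed, at a vacant pinned site we have $z\varphi_j=-(A\varphi)_j-((h_U-z)\varphi)_j$, and each use of the rule solves the equation at $j$ for one neighbour.

\begin{lem}\label{boot}
The probability that $i$ is not $\nu$-determined decays faster than any power of $\nu$, uniformly in $i$.
\end{lem}

\begin{proof}
In regime (I) let $\xi=\eta$. In regime (II) let $\xi_j=\eta_j$ for even $j$ and $\xi_j=1-\eta_j$ for odd $j$. The event that a site is pinned is increasing in $\xi$, depends only on sites within distance $2$, and has probability at least some $p>0$. We use Harris' inequality \cite{Har}: increasing events of independent variables are positively correlated.

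\textbf{Simplices.} Let $f_1,\dots,f_k$ be orthogonal unit vectors of $\ZZ^d$. A \emph{$k$-simplex of size $n\ge0$} is a set
\[
\Delta_n(o)=\Big\{o+\sum y_lf_l:\ y_l\in\ZZ,\ y_l\ge0,\ \sum y_l=n\Big\}.
\]
Its \emph{cells} are the sets $\{j+f_1,\dots,j+f_k\}$ with $j\in\Delta_{n-1}(o)$. It is \emph{spanned} if all its points can be obtained from its pinned points by repeatedly adding the only missing point of a cell. This is an increasing event. Let $q_k(n)$ be the supremum, over $k$-simplices of size $n$, of the probability of not being spanned. Then $q_k(n)<1$, since all points may be pinned.

We show by induction on $k$ that $q_k(n)$ decays faster than any power of $n$. Clearly $q_1(n)=0$ for $n\ge1$. Let $k\ge2$. For each $l$, the simplex $\Delta_{n+1}(o)$ is the union of $\Delta_n(o+f_l)$ and the facet $\{y_l=0\}$, which is a $(k-1)$-simplex of size $n+1$. Every cell of the facet becomes a cell of $\Delta_{n+1}(o)$ upon adding a point of $\Delta_n(o+f_l)$. So the union is spanned if both parts are. By Harris' inequality, every $k$-simplex is therefore spanned with probability at least
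\[
p_k:=p\prod_{n\ge1}\big(1-q_{k-1}(n)\big)>0 .
\]
For large $n$, place at least $c\sqrt n$ subsimplices of size $\lfloor\sqrt n\rfloor$ along an edge of $\Delta_n(o)$, at mutual distances at least $5$. They are spanned independently. Each can be enlarged to $\Delta_n(o)$ by adding at most $n$ facets, all of size at least $\sqrt n$. Hence
\[
q_k(n)\le(1-p_k)^{c\sqrt n}+n^2\sup_{n'\ge\sqrt n}q_{k-1}(n'),
\]
which completes the induction.

\textbf{Octahedra.} Let $O_n(o)$ be the $\ell^1$-ball of radius $n$ about $o$. The layer $O_{n+1}(o)\setminus O_n(o)$ is the union of fewer than $3^d$ faces
\[
\Big\{o+\sum_{l\le k}y_lf_l:\ y_l\ge1,\ \sum y_l=n+1\Big\},\qquad1\le k\le\min(d,n+1).
\]
Such a face is a $k$-simplex of size $n+1-k$. Each of its cells consists of neighbours of a point $j\in O_n(o)$. The other neighbours of $j$ lie in $O_n(o)$ or in faces with $k+1$ vectors. So if $O_n(o)$ is marked and all these faces are spanned, the rule marks $O_{n+1}(o)$: we treat the faces in order of decreasing $k$.

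Call $O_n(o)$ \emph{filled} if $o$ is pinned and all faces of its $n$ layers are spanned. By Harris' inequality and the summability of the $q_k$, this has probability at least some $p_*>0$, for all $n$ and $o$. For large $\nu$, choose at least $c\sqrt\nu$ balls of radius $\lfloor\sqrt\nu\rfloor$, at mutual distances at least $5$, with centres $i+te_1$, $0\le t\le\nu/4$. If one of them is filled, and the faces of its further layers up to radius $\lfloor\nu/2\rfloor$ are spanned, then $i$ is $\nu$-determined. The probability of failure is at most
\[
(1-p_*)^{c\sqrt\nu}+3^d\nu^2\max_k\sup_{n\ge\sqrt\nu-d}q_k(n).\qedhere
\]
\end{proof}

\subsection{The torque inequality}
For $\psi:\ZZ^d\to\CC^2$ and $z\in Z$, define the \emph{defect}
\[
D_j(\psi)=\big|((h-z)\psi)_j\big|+\one_F(j)\min_\pm|P_j^\pm\psi_j| .
\]

\begin{prop*}
There are constants $C_0,C,c>0$ with the following property. For $R\ge1$, let $\mathcal O_R(i)$ be the event that
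\begin{equation}\label{torque}
|\psi_i|\le C_0\,\e^{aR}\max_{j\in\La_R(i)}D_j(\psi)\qquad\text{for all $\psi$ and all $z\in Z$.}
\end{equation}
Then $\PP_{\La_R(i)}(\mathcal O_R(i)^c)\le C\e^{-cR}$. If $x=1$, then $c$ can be taken arbitrarily large, with $C_0$ and $C$ depending on $c$.
\end{prop*}

No boundary condition or growth condition is imposed on $\psi$. We first prove a qualitative version at a single scale. Given $C_*$, call a cube $\La_\ell(o)$ \emph{good} if
\[
\max_{\La_\ell(o)}|\psi_j|\le C_*\max_{\La_{3\ell}(o)}D_j(\psi)\qquad\text{for all $\psi$ and all $z\in Z$,}
\]
and \emph{bad} otherwise. This depends only on the configuration in $\La_{4\ell}(o)$.

Put $\nu=\lfloor\sqrt\ell\rfloor$. Let $\pi_\ell$ be the supremum over $o$ of the probability that some site of $\La_{3\ell}(o)$ is not $\nu$-determined. By Lemma \ref{boot}, $\pi_\ell\to0$. If $x=1$, then $\pi_\ell=0$.

\begin{lem}\label{block}
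For $\ell\ge\ell_0(d)$ and $\delta>0$ there is $C_*$ such that, for all $o$,
\[
\PP_{\La_{4\ell}(o)}(\La_\ell(o)\text{ is bad})\le\pi_\ell+\delta.
\]
\end{lem}

\begin{proof}
We omit the centre $o$. Condition on $\eta$ and on all spins except the free ones in $\La_{3\ell}$. Assume that every site of $\La_{3\ell}$ is $\nu$-determined; this depends only on $\eta|_{\La_{4\ell}}$. It suffices to show that the cube is then bad with conditional probability at most $\delta$.

Let $n_0=\lfloor\ell/(2\nu+2)\rfloor$. For large $\ell$ we have $(4/3)^{n_0}>|\La_{3\ell}|$. With a large number $\Theta$, to be chosen last, put
\[
r_k=2\ell+k(2\nu+2)\le3\ell,\qquad T_k=\Theta^{n_0-k}\qquad(0\le k\le n_0).
\]
Suppose that $D_j(\psi)\le1$ on $\La_{3\ell}$ for some $z\in Z$, and consider the increasing sets
\[
S_k=\{j\in F\cap\La_{r_k}:|\psi_j|>T_k\}.
\]
If $S_0$ is empty, then \eqref{lin} with $U=V$ gives $|\psi_j|\le C_\ell T_0$ on $\La_\ell$. Put $C_*=C_\ell T_0$. By homogeneity, a bad cube admits such a pair $(\psi,z)$ with $S_0\ne\emptyset$. By the choice of $n_0$, there is then $k<n_0$ such that $S':=S_{k+1}\setminus S_k$ satisfies
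\begin{equation}\label{few}
3|S'|<|S_k| .
\end{equation}

\textbf{Removing the spins from the equation.} For $j\in F\cap\La_{3\ell}$ choose a sign $\tau_j$ with $|P_j^{-\tau_j}\psi_j|\le1$, and set $U_j=u-\tau_jJ$. Elsewhere set $U_j=V_j$. Then
\[
|((h_U-z)\psi)_j|\le1+2J\qquad(j\in\La_{3\ell}).
\]
For fixed signs, $U$ does not depend on the spins over which we are averaging.

Apply \eqref{lin} on the two layers at distances $r_k+\nu+1$ and $r_k+\nu+2$ from $o$. Only sites of the shell $\La_{r_{k+1}}\setminus\La_{r_k}$ enter. Then obtain the values inside these layers in order of decreasing first coordinate, solving the equation at $j+e_1$ for $\psi_j$. At the free sites of the shell that are not in $S'$ we have $|\psi_j|\le T_{k+1}$. Since $T_{k+1}\ge1$, the result is
\begin{equation}\label{approx}
\big|\psi_j-\lambda_j(z,\psi|_{S'})\big|\le C_\ell'\,T_{k+1}\qquad(j\in\La_{r_k}).
\end{equation}
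Here $\lambda_j$ is linear in $\psi|_{S'}$ and is a polynomial in $z$ (and $z^{-1}$ in regime (II)) of degree at most $C'_\ell$. Under our conditioning, the maps $\lambda_j$ are fixed by $k$, $\tau$ and $S'$. The constant $C_\ell'$ does not depend on $\Theta$.

\textbf{Counting parameters.} Take $\Theta>C'_\ell$. For $j\in S_k$, \eqref{approx} gives
\[
\lambda_j\ne0,\qquad|P_j^{-\tau_j}\lambda_j|\le\theta|\lambda_j|,\qquad\theta:=\frac{C'_\ell+1}{\Theta-C'_\ell}.
\]
In particular $S'\ne\emptyset$. By \eqref{few}, the number $2|S'|+1$ of complex variables $(z,\psi|_{S'})$ is smaller than $|S_k|$. In regime (II) we multiply the $\lambda_j$ by a power of $z$ to make them polynomial, which does not change their directions.

Lemma \ref{poly} of the appendix now applies to the vectors $\tau_j\vec m_j$, $j\in S_k$. For each choice of $(k,\tau,S_k,S')$, they are confined to a set whose uniform measure is at most $\omega_\ell(\theta)$, where $\omega_\ell(\theta)\to0$ as $\theta\to0$, independently of the conditioning. The number of choices is bounded in terms of $\ell$ and $d$, and the conditional density is at most $K^{|\La_{3\ell}|}$. For large $\Theta$ the total probability is thus at most $\delta$.
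\end{proof}

\begin{proof}[Proof of the Proposition]
Tile $\ZZ^d$ by the cubes $\La_\ell(i+(2\ell+1)b)$, $b\in\ZZ^d$. We may assume $R\ge10\ell$. Fix $\psi$ and $z$, and let $D=\max_{\La_R(i)}D_j(\psi)$.

For $j\in\La_{R/2}(i)$, the equation at $j+e_1$ shows that $|\psi_j|\le D+2M|\psi_{j'}|$ for some $j'$ with $|j'-j|\le2$ and with larger first coordinate. This is the cone property. Starting at $i$, we iterate it $\lfloor R/4\rfloor$ times and obtain a path in $\La_{R/2}(i)$. Every point $j$ of the path satisfies
\[
|\psi_i|\le\e^{aR}\max(D,|\psi_j|).
\]
If the path meets a good cube, the inequality in \eqref{torque} follows with $C_0=1+C_*$.

Otherwise there is a self-avoiding chain of $n=\lfloor R/(8\ell+4)\rfloor$ touching bad cubes, all meeting $\La_{R/2}(i)$, which starts with the cube of $i$. There are at most $3^{dn}$ possible chains. In each, at least $n/4^d$ labels $b$ agree modulo $4$. The corresponding cubes of radius $4\ell$ are disjoint and lie in $\La_R(i)$. By Lemma \ref{block} and \eqref{prod},
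\[
\PP_{\La_R(i)}(\mathcal O_R(i)^c)\le\Big(3^d(\pi_\ell+\delta)^{4^{-d}}\Big)^n .
\]
Choose $\ell$ large and $\delta$ small. If $x=1$, keep $\ell=\ell_0$ fixed; the rate $c$ then tends to infinity as $\delta\to0$.
\end{proof}

\subsection{Density of states and a local Wegner estimate}
\begin{proof}[Proof of Theorem \ref{T2}]
Let $z=E+\ii\eps\in Z$ with $0<\eps\le1$. Apply \eqref{torque} to the vectors $\psi^n=G(z)f^n$, where $(f^n)$ is an orthonormal basis. Since $\im G=\eps GG^*$,
\[
\eps\sum_n|P_j^\pm\psi^n_j|^2=\tr\big(P_j^\pm\im G(z;j,j)\big).
\]
A sum of minima is at most the minimum of the sums. Therefore, on $\mathcal O_R(i)$,
\[
\tr\im G(z;i,i)=\eps\sum_n|\psi_i^n|^2\le2C_0^2\e^{2aR}\sum_{j\in\La_R(i)}(2\eps+X_j),
\]
with $X_j$ as in Lemma \ref{one} for $t=0$. The right side has expectation at most $C\e^{3aR}$.

The event $\mathcal O_R(i)$ does not depend on $z$. By Stieltjes inversion, the measure $W\mapsto\EE[\one_{\mathcal O_R(i)}\tr\one_W(h)(i,i)]$ has density at most $C\e^{3aR}$, on $\RR$ in regime (I) and on $\{|E|>\zeta\}$ in regime (II). Hence
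\[
N_i(W)\le C\e^{3aR}|W|+C\e^{-cR}.
\]
Optimizing over $R$ gives \eqref{DOS} with $\alpha=c/(c+3a)$. For $x=1$ we can make $c$ arbitrarily large, while $a$ is fixed.
\end{proof}

For localization we need a bound that is uniform in the distant environment.

\begin{lem}\label{weg}
For $z\in Z$ with $\im z>0$, all sites $i,k$ and all $R\ge1$,
\[
\PP_{\La_R(i)\cup\La_R(k)}\big(\norm{G(z;i,k)}>\e^{5aR}\big)\le C\e^{-cR}.
\]
\end{lem}

\begin{proof}
We may assume that $R$ is large. Use Lemma \ref{one} with $Y=\{i,k\}$ and $t=\e^{-5aR}$. By Markov's inequality and the Proposition, we may restrict attention to the part of $\mathcal O_R(i)\cap\mathcal O_R(k)$ on which $X_j\le t^{-1/2}$ for all $j\in\La_R(i)\cup\La_R(k)$.

Let $\Gamma_t=\one_YG_t\one_Y$. From $\im G_t\ge t\,G_t\one_YG_t^*$ we get $\norm{\Gamma_t}\le1/t$. For a unit vector $f$ supported in $Y$ and $\psi=G_tf$, the same inequality gives
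\[
\one_F(j)\min_\pm|P_j^\pm\psi_j|^2\le X_j/t .
\]
Moreover $(h-z)\psi=f+\ii t\Gamma_tf$ has norm at most $2$. Applying \eqref{torque} at $i$ and at $k$, we find
\[
t\norm{\Gamma_t}\le Ct\,\e^{aR}\big(2+t^{-3/4}\big)\le C\e^{-aR/4}\le\tfrac12 .
\]
The resolvent identity reads $\Gamma_t=(1+\ii t\Gamma_t)\Gamma_0$. Hence $\norm{\Gamma_0}\le2\norm{\Gamma_t}\le1/t$.
\end{proof}

\subsection{The band edges}
\textbf{The spectrum.} Since $\norm A=2d$ and $\sigma(V)\subset\mathcal V$, we have $\sigma(h)\subset\Sigma$. Conversely, there are almost surely infinitely many disjoint, fully occupied cubes of each size. For $\kappa=\infty$ their spins are aligned. For $\kappa<\infty$ and $\delta>0$, the conditional probability that all spins of such a cube are within $\delta$ of a fixed direction, given the spins outside, is bounded below. So this almost surely happens in some cube. If $x<1$ there are also arbitrarily large vacant cubes. Plane waves cut off to these cubes are Weyl sequences for all points of $\Sigma$.

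\medskip
From now on $E_*$ is a band edge. Then $\dist(E_*,\mathcal V)=2d$. The nearest point of $\mathcal V$ is unique, since otherwise $E_*$ would be interior to $\Sigma$. Hence there is a sign $\tau$ with
\[
\gamma:=(u-\tau J-E_*)^2-4d^2>0 .
\]
Let $h_\La$ be the restriction of $\one_\La h\one_\La$ to $\ell^2(\La)\otimes\CC^2$.

\begin{lem}\label{gap}
Let $L$ be large, $\rho=\lceil\log^2L\rceil$ and $\La=\La_L(i)$. Then
\[
\PP_{\La_{L+\rho}(i)}\big(\dist(E_*,\sigma(h_\La))<2L^{-1/2}\big)\le CL^d\e^{-c\rho}.
\]
\end{lem}

\begin{proof}
Divide $\La$ into boxes with sides between $\rho$ and $2\rho$. Call a box \emph{mixed} if it contains even free sites $j,j'$ with $|\vec m_j-\vec m_{j'}|^2\ge1/K$. In each box we can fix $\lfloor\rho/10\rfloor$ pairs of even sites, with all mutual distances at least $4$. These sites are free independently, each with probability at least $p$. A spherical cap $|\vec m-\vec m'|^2<1/K$ has measure $1/(4K)$. So a box fails to be mixed with probability at most $(1-3p^2/4)^{\lfloor\rho/10\rfloor}$, in the sense of $\PP_{\La_{L+\rho}(i)}$. It remains to prove that there is a gap when all boxes are mixed.

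Let $\psi$ be a normalized eigenvector of $h_\La$, extended by zero, with eigenvalue within $\delta\le\frac1{10}$ of $E_*$. Let $\psi^{\rm e}$ and $\psi^{\rm o}$ be its restrictions to the even and odd sites. The eigenvalue equation on the two sublattices gives
\[
\norm{(V-E_*)\psi^{\rm e}}\le2d\norm{\psi^{\rm o}}+\delta,\qquad2d\norm{\psi^{\rm o}}\le\norm{A\psi^{\rm e}}+\delta .
\]
Hence $\norm{\psi^{\rm e}}\ge\frac12$ and $\norm{(V-E_*)\psi^{\rm e}}^2-\norm{A\psi^{\rm e}}^2\le C\delta$. For odd $k$, let $\mathcal D_k$ be the sum of $|\psi_j-\psi_{j'}|^2$ over the unordered pairs of neighbours of $k$. Then $4d^2\norm{\psi^{\rm e}}^2-\norm{A\psi^{\rm e}}^2=\sum_k\mathcal D_k$, and so
\begin{equation}\label{form}
\sum_{k\ \rm odd}\mathcal D_k+\gamma\sum_{j\in F\ \rm even}|P_j^\tau\psi_j|^2\le C\delta .
\end{equation}

In a mixed box $B$ we have
\[
P_j^\tau+P_{j'}^\tau\ge1-\tfrac12|\vec m_j+\vec m_{j'}|\ge\frac1{8K}.
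\]
Any even $l\in B$ is joined to $j$ and to $j'$ by paths in $B$ of length at most $2d\rho$. By the Cauchy--Schwarz inequality,
\[
|\psi_l|^2\le C\Big(|P_j^\tau\psi_j|^2+|P_{j'}^\tau\psi_{j'}|^2+\rho\sum_{k\in B\ \rm odd}\mathcal D_k\Big).
\]
Summing over $l$ and $B$ and using \eqref{form}, we obtain $\frac14\le C\rho^{d+1}\delta$. For large $L$ this excludes $\delta=2L^{-1/2}$.
\end{proof}

\subsection{Resampling and fractional moments}
We now prove \eqref{FM}. Let $L$ be large, $I=(E_*-L^{-1/2},E_*+L^{-1/2})$, and $z=E+\ii\eps$ with $E\in I$ and $0<\eps\le1$. In regime (II) we have $|E_*|\ge2d$, and we take $\zeta=1$. Thus $z\in Z$. We suppress $z$, fix a site $y$, and put
\[
g(i)=\sup\EE\,\norm{G(i,y)}^s\le\eps^{-s},
\]
where the supremum is over \emph{all admissible laws}. Taking this supremum is what allows us to do without mixing.

\medskip\noindent
\textbf{A sequence of events.} Fix $i$ and an admissible law. With $\rho$ as in Lemma \ref{gap}, let
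\[
\rho_n=2^n\rho,\quad L_n=L+\rho_n,\quad B_n=\La_{L_n}(i),\quad B_n^+=\La_{L_n+1}(i)\qquad(n\ge0).
\]
Let $\mathcal S_{-1}$ be the event that $\dist(E_*,\sigma(h_{\La_L(i)}))\ge2L^{-1/2}$. For $n\ge0$ let $\mathcal S_n$ be the event that $\norm{G(i,j)}\le\e^{5a\rho_n}$ for all $j\in B_n^+$. Then
\begin{equation}\label{fail}
\PP_{B_n}(\mathcal S_{n-1}^c)\le CL_n^d\,\e^{-c_1\rho_n}\qquad(n\ge0),
\end{equation}
with $C$ and $c_1>0$ independent of $L$. For $n=0$ this is Lemma \ref{gap}. For $n\ge1$ it follows from Lemma \ref{weg} with $R=\rho_{n-1}-1$. We fix
\[
s=\min\{1/2,\ c_1/(10a)\}.
\]
Since $\norm G\le1/\eps$, the event $\mathcal S_n$ is certain for large $n$. Hence $\mathcal S_{-1}$ and the events $\mathcal S_{n-1}^c\cap\mathcal S_n$, $n\ge0$, cover the probability space.

\medskip\noindent
\textbf{The event $\mathcal S_{-1}$.} The Combes--Thomas estimate \cite[Chapter 10]{AW} states that, if $\dist(z,\sigma(h_\La))\ge\delta$ with $0<\delta\le1$, then
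\[
\norm{(h_\La-z)^{-1}(i,k)}\le C\delta^{-1}\e^{-c\delta|i-k|}.
\]
The resolvent identity that decouples $\La_L(i)$ from its complement therefore gives
\begin{equation}\label{first}
\EE\big[\one_{\mathcal S_{-1}}\norm{G(i,y)}^s\big]\le CL\,\one_{|i-y|\le L}+CL\,\e^{-cs\sqrt L}\sum_{j\in\La_{L+1}(i)}g(j).
\end{equation}

\medskip\noindent
\textbf{The remaining events.} Fix $n\ge0$. Let $\hat\eta$ agree with $\eta$ outside $B_n$ and be an independent copy inside. Keep the spins outside $B_n^+$, and place new, independent, uniform spins on the sites of $B_n^+$ occupied by $\hat\eta$. Let $\hat V$ and $\hat G$ belong to this new configuration.

Conditionally on any value of $\eta|_{B_n}$, the new configuration has an admissible law. Indeed, $\hat\eta$ has the correct distribution. Outside $B_n^+$ the free sites are unchanged, and their density bound survives conditioning on less information. Inside $B_n^+$ the density is $1$. Consequently
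\begin{equation}\label{cond}
\EE\big[\norm{\hat G(j,y)}^s\,\big|\,\eta|_{B_n}\big]\le g(j).
\end{equation}
On $\mathcal S_n$, the identity $G=\hat G+G(\hat V-V)\hat G$ yields
\[
\norm{G(i,y)}^s\le C\e^{5as\rho_n}\sum_{j\in B_n^+}\norm{\hat G(j,y)}^s .
\]
The right side does not involve the original spins in $B_n$. When we multiply it by the indicator of $\mathcal S_{n-1}^c$ and average over those spins, the indicator is bounded by the function of $\eta|_{B_n}$ supplied by \eqref{fail}. Using \eqref{cond} and $5as\le c_1/2$, we get
\begin{equation}\label{second}
\EE\big[\one_{\mathcal S_{n-1}^c\cap\mathcal S_n}\norm{G(i,y)}^s\big]\le CL_n^d\,\e^{-c_1\rho_n/2}\sum_{j\in B_n^+}g(j).
\end{equation}

\medskip\noindent
\textbf{Iteration.} Add \eqref{first} and the bounds \eqref{second}, and take the supremum over admissible laws. This gives
\[
g\le CL\,\one_{\La_L(y)}+\mathsf k*g,
\]
where the kernel $\mathsf k\ge0$ does not depend on $z$ or $y$ and satisfies
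\[
\sum_j\mathsf k(j)\,\e^{|j|/L}\le CL^{d+1}\e^{-cs\sqrt L}+C\sum_{n\ge0}L_n^{2d}\,\e^{-(c_1/2-1/L)\rho_n}.
\]
Since $\rho_n\ge2^n\log^2L$, the right side tends to zero as $L\to\infty$. Fix $L$ so that it is at most $\frac12$. As $g$ is bounded, iteration gives
\begin{equation}\label{gdecay}
g(i)\le C\e^{-\mu_0|i-y|},\qquad\mu_0=1/L,
\end{equation}
uniformly in $z$ and $y$. This proves \eqref{FM}.

\subsection{Dynamical localization and absence of diffusion}
\textbf{Second moments.} Let $z$ be as above, and let $X_j$ be as in Lemma \ref{one} with $t=0$. Let $h'$ be obtained from $h$ by replacing the spin at $j$, if there is one, by an independent uniform spin. Its law is admissible, and its resolvent $G'$ does not depend on $\vec m_j$. The resolvent identity can be written as
\[
G(j,y)=\big(G\,(h'-z)\big)(j,j)\;G'(j,y).
\]
For $j\in F$, the row $P_j^\pm G(j,\cdot)$ has squared norm $\eps^{-1}\tr(P_j^\pm\im G(j,j))$. Also $\norm{h'-z}\le2M$. Therefore
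\[
\eps\,\one_F(j)\min_\pm\norm{P_j^\pm G(j,y)}^2\le X_j\min\{1,2M\norm{G'(j,y)}\}^2\le CX_j\norm{G'(j,y)}^s .
\]
By Lemma \ref{one} and \eqref{gdecay}, the right side has expectation at most $C\e^{-\mu_0|j-y|}$. Now apply \eqref{torque} to $\psi=G(\cdot,y)v$, $v\in\CC^2$, and bound the maximum over $j$ by a sum. With $a'=2a+2$ we obtain
\begin{equation}\label{two}
\EE\big[\one_{\mathcal O_R(i)}\,\eps\norm{G(i,y)}^2\big]\le C\e^{a'R}\e^{-\mu_0|i-y|}.
\end{equation}

\medskip\noindent
\textbf{The correlator.} By regularity of the spectral measures, the supremum defining $Q_I$ may be taken over $f\in C_c(I)$. For such $f$, the operator $f(h)$ is the limit of $\frac\eps\pi\int f(E)\,GG^*\,\dd E$ as $\eps\downarrow0$. Hence
\[
Q_I(i,k)\le\liminf_{\eps\downarrow0}\frac\eps\pi\int_I\sum_y\norm{G(E+\ii\eps;i,y)}\,\norm{G(E+\ii\eps;k,y)}\,\dd E .
\]
On $\mathcal O_R(i)\cap\mathcal O_R(k)$ we use Fatou's lemma, the Cauchy--Schwarz inequality and \eqref{two}. On the complement we use $Q_I\le1$. This gives
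\[
\EE\,Q_I(i,k)\le C\e^{a'R}\e^{-\mu_0|i-k|/4}+C\e^{-cR}.
\]
The choice $R=1+\lfloor\mu_0|i-k|/(8a')\rfloor$ proves \eqref{DL}, with some $\mu\in(0,\mu_0]$.

\medskip\noindent
\textbf{Pure point spectrum.} By \eqref{DL}, almost surely $\sum_k\e^{\mu|k-i|/2}Q_I(k,i)<\infty$ for all $i$. The orbit of each vector $\one_I(h)(\delta_i\otimes v)$ under $\e^{-\ii th}$ therefore has uniformly small spatial tails. By the RAGE theorem \cite[Chapter 2]{AW}, such a vector lies in the pure point subspace. For an eigenvalue $E\in I$, the vectors $\one_{\{E\}}(h)(\delta_i\otimes v)$ are total in the eigenspace and are bounded pointwise by $Q_I(\cdot,i)|v|$. The Gram--Schmidt procedure turns them into an orthonormal basis of exponentially decaying functions.

\medskip\noindent
\textbf{Absence of diffusion.} Since $\norm G\le1/\eps$, we have $\eps^2\norm{G(0,j)}^2\le\eps^s\norm{G(0,j)}^s$. So \eqref{kubo} follows from \eqref{FM}.

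Finally, the class of admissible laws in regime (II) does not depend on $\kappa$, and hence neither do $I$ and the constants. This completes the proof of Theorem \ref{T1}.\qed

\appendix
\section{A lemma on polynomial maps}
The following lemma says that fewer than $n$ complex parameters are unlikely to match the directions of $n$ random spins. What matters is that the bound does not depend on the coefficients of the maps.

\begin{lem}\label{poly}
Let $n>k\ge1$ and $r\ge1$ be integers. There is a function $\omega$, depending only on $n,k,r$, with $\omega(\theta)\to0$ as $\theta\downarrow0$, for which the following holds. Let $\lambda_1,\dots,\lambda_n:\CC^k\to\CC^2$ be polynomial maps of degree at most $r$. Then the set of $(\vec m_1,\dots,\vec m_n)\in(S^2)^n$ for which some $\xi\in\CC^k$ satisfies
\[
\lambda_j(\xi)\ne0,\qquad|P_j^-\lambda_j(\xi)|\le\theta|\lambda_j(\xi)|\qquad(1\le j\le n)
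\]
has uniform measure at most $\omega(\theta)$.
\end{lem}

\begin{proof}
Choose an integer $t$ with $(t+1)^n>(nrt+1)^k$. Let $\mathcal P$ be the space of polynomials on $(\CC^2)^n$ that are homogeneous of degree $t$ in each factor, with any fixed norm. Its dimension is $(t+1)^n$. Composition with $(\lambda_1,\dots,\lambda_n)$ maps $\mathcal P$ linearly into the polynomials of degree at most $nrt$ on $\CC^k$, a space of smaller dimension. So some $\Pi\in\mathcal P$ of norm one vanishes on the image of $(\lambda_1,\dots,\lambda_n)$.

Let $v_j$ be a unit vector in the range of $P_j^+$. The number $\phi_\Pi=|\Pi(v_1,\dots,v_n)|$ does not depend on the phases of the $v_j$, so it is a continuous function of $\Pi$ and the spins. On the set in the statement, the phases can be chosen so that $v_j$ is within $2\theta$ of $\lambda_j(\xi)/|\lambda_j(\xi)|$. By homogeneity $\Pi$ vanishes at the latter point. Hence $\phi_\Pi\le C\theta$, with $C$ depending only on $\mathcal P$.

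The measure of $\{\phi_\Pi\le C\theta\}$ is an upper semicontinuous function of $\Pi$ on the compact unit sphere of $\mathcal P$. It decreases to zero as $\theta\downarrow0$, because a nonzero polynomial vanishes only on a null set. By Dini's theorem the convergence is uniform in $\Pi$.
\end{proof}

\end{document}
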